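\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\Bet}{\mathrm{Beta}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Optimal Prophet Inequality for Gains from Trade\\ in Two-Sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-sided markets in which sellers with private costs are present from the start and buyers with private values arrive online. The objective is the gain from trade. Online arrival alone limits a mechanism to $1/2$ of the first best, by the classical prophet inequality. Truthfulness and budget balance alone also limit it to $1/2$, as was shown recently. We determine what can be achieved under both restrictions together. The answer is
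\[
\gamma=\Bigl(\sup_{0<\beta<1}\ \beta+\frac{2\,\Gamma(1+\beta)^2}{\Gamma(1+2\beta)}\Bigr)^{-1}=0.4752\ldots
\]
For every bipartite matching market with independent single-parameter agents, every arrival order and every $\epsilon>0$, we give an online mechanism that obtains a $(\gamma-\epsilon)$-fraction of the first-best gains from trade. It is dominant-strategy incentive compatible, ex-post individually rational and budget balanced in expectation. With other payments, it is Bayesian incentive compatible, interim individually rational and strongly budget balanced at every profile. No Bayesian incentive compatible, individually rational and budget-balanced online mechanism guarantees more than $\gamma$, even with one seller and two buyers. The same constant is optimal for additive combinatorial double auctions, and for double auctions with a matroid constraint on the offline side.
\end{abstract}

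\section{Introduction}

A platform that connects buyers and sellers faces two obstacles. It does not know the agents' values, so it has to pay for truthful reports, and it has to do so without outside money. It also does not know the future, so an item sold now may be missed when a better buyer arrives.

Braun and Kesselheim~\cite{BK} showed that for \emph{social welfare} the first obstacle adds nothing to the second. In matroid and combinatorial double auctions with online buyers, their truthful and budget-balanced mechanisms obtain $1/2$ of the optimum. This is the best ratio even if all items belong to the platform~\cite{KS}. Welfare, however, includes the value of the items that sellers keep, and a mechanism can approximate it well without any trade. The more demanding objective is the \emph{gain from trade}, which counts only the increase in welfare. Its expected optimum under full information is called the \emph{first best}.

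Myerson and Satterthwaite~\cite{MS} proved that truthful, individually rational and budget-balanced mechanisms cannot reach the first best. Almost forty years passed before a constant fraction was shown to be attainable~\cite{DMSW}. It is now known that the optimal fraction is $1/2$, both in bilateral trade~\cite{LQRW} and in general offline markets~\cite{BLWZ,LQW,BCWWX}.

For gains from trade, each obstacle thus costs a factor of two on its own. If the losses multiplied, the optimal online ratio would be $1/4$. If they overlapped completely, as they do for welfare, it would be $1/2$. We show that neither is the case, and we find the exact ratio.

\subsection{One Seller and Two Buyers}\label{sec:example}

The constant already appears in the smallest market that has both obstacles. Let $\alpha+\beta=1$ with $\alpha,\beta>0$, and let $\delta>0$ be small. Consider a random variable $V\le1$ with
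\begin{equation}\label{eq:hard}
\Pr[V\ge t]=\min\{1,\delta t^{-\alpha}\}\qquad(0<t\le1).
\end{equation}
Let a buyer's value and one minus a seller's cost be independent copies of $V$. The first best is about $\delta^2\,\Bet(\beta)$, where
\[
\Bet(\beta)=\int_0^1\bigl(u(1-u)\bigr)^{\beta-1}\dd u=\frac{\Gamma(\beta)^2}{\Gamma(2\beta)} .
\]
Information rents limit a budget-balanced mechanism to $\delta^2/\beta$. Bilateral instances of this kind are used in~\cite{BLWZ}.

Now let another buyer, with known value $\delta$, arrive first. She adds about $\delta^2$ to the first best. The bound for online mechanisms does not move, because serving her means giving up the second buyer. The resulting ratio is $1/(\beta(1+\Bet(\beta)))$. Accordingly, we define
\begin{equation}\label{eq:gamma}
\kappa=\sup_{0<\beta<1}\beta\bigl(1+\Bet(\beta)\bigr)\approx2.1042,\qquad \gamma=1/\kappa\approx0.4752 .
\end{equation}
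The supremum is attained near $\beta=0.26$. Most of this paper is devoted to showing that no other instance is worse.

\subsection{Our Results}

Our setting is a \emph{matching market}. Each seller has one item and a private cost, each buyer wants one item and has a private value, and a bipartite graph specifies who may trade with whom. The complete graph gives the usual double auction. Types are independent with arbitrary bounded distributions. The buyers arrive in an arbitrary fixed order that is known to the mechanism.

Our main result (Theorem~\ref{thm:main}) is an online mechanism that obtains a $(\gamma-\epsilon)$-fraction of the first best. It is dominant-strategy incentive compatible and individually rational for all agents, and its budget is balanced in expectation. Alternatively, the budget can be balanced exactly at every profile, with incentives and participation holding in the Bayesian sense. One of these two relaxations is needed. Dominant strategies together with ex-post participation and exact budget balance, as required in~\cite{BK}, allow no constant fraction of the gains from trade even in bilateral trade~\cite{BD,BM}.

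Theorem~\ref{thm:upper} shows that $\gamma$ cannot be improved, even under the weakest of these requirements. In particular, private costs make the online problem strictly harder than its one-sided counterpart. Theorem~\ref{thm:ext} carries the guarantee over to further settings, listed in Table~\ref{tab:results}. We know of no published bound for this model. Applying a one-sided prophet inequality~\cite{FGL} to the virtual values in the offline analysis loses both factors of two and gives $1/4$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Market} & \textbf{Arrival} & \textbf{Optimal ratio} & \textbf{Reference}\\
\hline
Matching, public costs & Online & $1/2$ & \cite{KS,FGL}\\
Matching & Offline & $1/2$ & \cite{LQRW,BLWZ,LQW}\\
\hline
Matching & Online & $\gamma$ & Theorems~\ref{thm:main}, \ref{thm:upper}\\
Matching, regular sellers & Online, unknown order & $\gamma$ & Theorem~\ref{thm:ext}\\
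Identical items, matroid on sellers & Online & $\gamma$ & Theorem~\ref{thm:ext}\\
Additive buyers and sellers & Online & $\gamma$ & Theorem~\ref{thm:ext}\\
\hline
\end{tabular}
\caption{The fraction of the first-best gains from trade that truthful, budget-balanced mechanisms can guarantee. For regular sellers we prove the guarantee only, since our hard instance is not regular.}
\label{tab:results}
\end{table}

\subsection{Our Techniques}

As in~\cite{MS,BCWZ}, we replace budget balance by a weighted sum of gains from trade and profit. The offline analyses of~\cite{BLWZ,BCWWX} then shrink each buyer's first-best trading region by a factor $u^\alpha$ in quantile space and each seller's by $(1-u)^\alpha$, for one random $u$. We use the resulting interim trading probabilities as targets. They cannot be met online in the same way. When a seller is very cheap, early buyers take her item so often that too little is left for a late buyer with a rare high value.

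Our main idea is to discard this coupling and keep only its marginals. Each buyer receives exactly her target probability, and we choose afresh \emph{which seller types} provide it. We do so by water-filling, starting from the cheapest types. An early buyer then trades with cheaper types than she would offline, and this compensates for late buyers being pushed to more expensive ones. We prove that the compensation suffices at every seller quantile. The proof reduces to a differential inequality in one variable, whose initial condition is $\kappa\ge\beta(1+\Bet(\beta))$.

With several sellers, a buyer may only use those types of a seller for which that seller is her first-best partner. Plain water-filling can exhaust these types. We therefore slow it down, so that every item remains available with probability at least $\gamma$, whatever the sellers report. Each item can then be treated separately.

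\subsection{Paper Organization}

Section~\ref{sec:prelim} describes the model. Section~\ref{sec:single} gives the allocation rule for one item, whose analysis is completed in Appendices~\ref{app:major} and~\ref{app:analytic}. Section~\ref{sec:matching} contains the mechanism for matching markets and the upper bound. Section~\ref{sec:ext} treats the further settings, and Section~\ref{sec:conclusion} lists open problems.

\subsection{Related Work}

Constant approximations of welfare in double auctions and combinatorial double auctions were given in~\cite{CKLT,CGKLRT} and improved in~\cite{BK} by means of balanced prices. For gains from trade, Brustle et al.~\cite{BCWZ} approximate the best truthful mechanism, and Deng et al.~\cite{DMSW} give the first constant approximation of the first best in bilateral trade. Simple mechanisms for offline matching markets are analyzed in~\cite{BRTW,BWZ}.

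Closest to our work are the tight offline bounds. Liu et al.~\cite{LQRW} prove the ratio $1/2$ for bilateral trade. It is extended to matching markets by Bei et al.~\cite{BLWZ} and by Liu, Qin and Wang~\cite{LQW}, and to multi-dimensional types by Bergemann et al.~\cite{BCWWX}. The opposite scaling of the two sides and the Beta integral come from~\cite{BLWZ,BCWWX}. Our edge-by-edge description of the first best follows~\cite{BLWZ}. All of these mechanisms see every report before they trade.

From the literature on prophet inequalities we borrow two tools: tracking the probability that an item is still available~\cite{Alaei}, and letting each arrival request her partner in an optimum computed with sampled competitors~\cite{EFGT}. Other online models of trade include intermediaries who buy from and sell to a stream of agents~\cite{GKL,KL,CHWY} and multi-sided advertising markets~\cite{FG}.

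\section{Preliminaries}\label{sec:prelim}

There are buyers $B=\{1,\dots,n\}$, numbered in order of arrival, a finite set $S$ of sellers, and a bipartite graph on $B\cup S$. Values and costs are independent, lie in $[0,1]$ and have known distributions. We describe types by quantiles. Buyer $i$ has a uniform quantile $q_i\in(0,1]$ and value $v_i(q_i)$, where $v_i$ is non-increasing. Seller $j$ has a uniform quantile $z_j\in(0,1]$ and cost $c_j(z_j)$, where $c_j$ is non-decreasing and left-continuous. Agents report quantiles.\footnote{If an agent knows only her value, the mechanism draws a uniform quantile among those that have the reported value. This does not affect any of our claims.}

The gain from trade of a matching is the sum of $v_i-c_j$ over its edges. Let $\OPT(\mathbf q,\mathbf z)$ be a matching of maximum gain, with ties broken by a fixed order on matchings. We write $\FB$ for its expected gain.

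\subsection*{Mechanisms and their properties}

An \emph{online} mechanism first receives the sellers' reports. It then receives the buyers' reports one at a time, and irrevocably matches or rejects each buyer before it sees the next. Payments may be settled at the end. We write $\GFT$ for its expected gain from trade and $\Pi$ for its expected profit, that is, money collected minus money paid. Utilities are quasi-linear.
\begin{itemize}
\item A mechanism is \emph{dominant-strategy incentive compatible} (DSIC) and \emph{individually rational} (IR) if truthful reporting is optimal and gives non-negative utility, for all reports of the others and all outcomes of the mechanism's coins.
\item It is \emph{Bayesian incentive compatible} (BIC) and \emph{interim IR} if the same holds in expectation over the coins and the truthful reports of the others.
\item It is \emph{ex-ante weakly budget balanced} (WBB) if $\Pi\ge0$ and \emph{ex-ante strongly budget balanced} (SBB) if $\Pi=0$. It is \emph{ex-post SBB} if payments always sum to zero.
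\end{itemize}
In a \emph{threshold mechanism}, each agent faces a threshold $r$ that does not depend on her report. She trades if her quantile is below $r$ and does not trade if it is above. Her price is $v_i(r)$ if she is a buyer and $c_j(r)$ if she is a seller. Threshold mechanisms are DSIC and IR.

\subsection*{Constants}

The proofs use only the definition~\eqref{eq:gamma} of $\kappa$ and the bounds $2.1<\kappa<\mathrm e$, which are verified in Appendix~\ref{app:analytic}. Given a parameter $\alpha\in(0,1)$, we always write
\[
\beta=1-\alpha,\qquad K=\kappa/\beta,\qquad \lambda=\kappa-1>1.1 .
\]

\section{A Single Item and Water-Filling}\label{sec:single}

Consider one seller with a uniform quantile $y$. Buyer $i$ has a uniform quantile $q_i$ and a random \emph{claim}, which is a non-increasing function $s_i\colon(0,1]\to[0,1]$. All of these are independent, and the distributions of the claims are known. In our application, the first best gives the item to $i$ when $y<s_i(q_i)$. We set $s_i(q)=0$ for $q>1$ and let $m_i$ be the length of the interval $\{q:s_i(q)>0\}$. We assume that
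\begin{equation}\label{eq:mass}
\sum_{i}\E[m_i]\le1 .
\end{equation}

\subsection*{The Allocation Rule}

For $q<m_i$ define
\[
X_i(q)=\int_0^1u^{-\alpha}s_i(qu^{-\alpha})\dd u,\qquad
\omega_i(q)=\int_{(q/m_i)^{1/\alpha}}^1\bigl(u(1-u)\bigr)^{-\alpha}\dd u .
\]
The integrand of $X_i(q)$ vanishes for $u<(q/m_i)^{1/\alpha}$. Our target is to serve buyer $i$ with probability $X_i(q_i)/K$. The rate at which she may request the item is limited by
\[
p_i(q)=\min\Bigl\{1,\frac{\lambda\,\omega_i(q)}{f_i}\Bigr\},\qquad\text{where}\quad f_i=K-\frac{\lambda}{\beta}\sum_{l<i}\E[m_l] .
\]
By~\eqref{eq:mass}, $f_i\ge1/\beta$ for all $i\le n+1$.

The rule is defined by induction on $i$. Let $a_i(y)/K$ be the probability that the item is unsold after the first $i-1$ buyers, given the seller's quantile $y$. Put $H_i(y)=\int_0^ya_i(t)\dd t$, and define $\tau_i(q)$ by
\begin{equation}\label{eq:fill}
p_i(q)\,H_i\bigl(\tau_i(q)\bigr)=X_i(q).
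\end{equation}
For $q\ge m_i$, all of $X_i,\omega_i,p_i,\tau_i$ are zero. We draw an independent uniform coin $\xi_i\in(0,1]$. Buyer $i$ \emph{requests} the item if
\[
\xi_i\le p_i(q_i)\quad\text{and}\quad y<\tau_i(q_i).
\]
The item goes to the first buyer who requests it.

\subsection*{Properties of the Allocation Rule}

\begin{lemma}\label{lem:defined}
We have $a_i(y)\ge f_i$ for all $y$ and all $i\le n+1$. Equation~\eqref{eq:fill} has a unique solution, and $\tau_i(q)\le s_i(0^+)$. Both $p_i$ and $\tau_i$ are non-increasing in $q$.
\end{lemma}

\begin{proof}
We have $a_1=f_1=K$. Suppose that $a_i\ge f_i$. Then $H_i$ is continuous and strictly increasing. Write $\bar s=s_i(0^+)$ and $\rho=(q/m_i)^{1/\alpha}$. For $q<m_i$,
\[
X_i(q)\le\bar s\int_\rho^1u^{-\alpha}\dd u\le\bar s\,\min\{1/\beta,\ \omega_i(q)\}\le\bar s\,p_i(q)f_i\le p_i(q)H_i(\bar s).
\]
So $\tau_i(q)$ exists, is unique and is at most $\bar s$. Changing the order of integration gives
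\[
\int_0^{m_i}\omega_i(q)\dd q=m_i\int_0^1(1-u)^{-\alpha}\dd u=m_i/\beta .
\]
Given $y$, buyer $i$ therefore requests with probability at most $\lambda\E[m_i]/(\beta f_i)=1-f_{i+1}/f_i$, independently of the earlier buyers. Hence $a_{i+1}\ge a_if_{i+1}/f_i\ge f_{i+1}$.

The functions $X_i$, $\omega_i$ and $p_i$ are non-increasing. Since $H_i(\tau_i)=\max\{X_i,\ f_iX_i/(\lambda\omega_i)\}$, it remains to show that $X_i/\omega_i$ is non-increasing on $(0,m_i)$. Up to a null set, $s_i$ is a non-negative mixture of indicators of intervals $(0,r]$ with $r\le m_i$. So $X_i$ is a non-negative mixture of the functions $g_r(q)=\frac1\beta(1-(q/r)^{\beta/\alpha})^+$. Differentiating with respect to $q^{\beta/\alpha}$ shows that $g_r/g_{m_i}$ is non-increasing for $r\le m_i$. Finally, $\omega_i/g_{m_i}$ is the average of the increasing function $(1-u)^{-\alpha}$ over $[\rho,1]$ with weight $u^{-\alpha}$, so it is non-decreasing in $q$.
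\end{proof}

Let $\sigma(y)$ be the probability that the item is sold, given $y$. The seller's target is $W(y)/K$, where
\[
W(y)=\sum_i\E\int_0^1\!\!\int_0^1w^{-\alpha}\,\one\bigl[y<s_i(r)w^{\alpha}\bigr]\dd w\dd r .
\]
The next proposition is the core of the paper. Buyers get exactly their targets. The seller sells as often as her target prescribes, and her sales are shifted towards cheaper types.

\begin{proposition}\label{prop:single}
The allocation rule has the following properties.
\begin{enumerate}
\item[(a)] Given $s_i$ and $q_i$, buyer $i$ receives the item with probability $X_i(q_i)/K$.
\item[(b)] For every $y\in(0,1]$ we have $K\int_0^y\sigma\ge\int_0^yW$, with equality for $y=1$.
\end{enumerate}
\end{proposition}

Part (a) is a restatement of~\eqref{eq:fill}. It also gives the equality in (b), because the substitution $q=ru^\alpha$ shows
\[
K\int_0^1\sigma=\sum_i\E\int_0^1X_i=\sum_i\E\int_0^1s_i=\int_0^1W .
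\]
The inequality in (b) is proved in Appendix~\ref{app:major}.

\section{Matching Markets with Online Arrival}\label{sec:matching}

For every $\alpha\in(0,1)$ we construct a threshold mechanism $\mathcal M_\alpha$ for the objective $\beta\,\GFT+\alpha\,\Pi$. In this objective, a buyer with threshold $r$ contributes $R_i(r)$ and a seller with threshold $r$ contributes $-C_j(r)$, where
\[
R_i(r)=\beta\int_0^rv_i+\alpha\,r\,v_i(r),\qquad C_j(r)=\beta\int_0^rc_j+\alpha\,r\,c_j(r),\qquad R_i(0)=C_j(0)=0 .
\]
The derivative of $u\mapsto u^\beta\int_0^{ru^\alpha}v_i$ is $u^{-\alpha}R_i(ru^\alpha)$ almost everywhere, and the same holds for sellers. Integrating gives
\begin{equation}\label{eq:scale}
\int_0^1u^{-\alpha}R_i(ru^\alpha)\dd u=\int_0^rv_i,\qquad
\int_0^1u^{-\alpha}C_j(ru^\alpha)\dd u=\int_0^rc_j .
\end{equation}

\subsection*{The Mechanism}

We first iron the sellers as in~\cite{Myerson}. Let $\bar C_j$ be the greatest convex minorant of $C_j$. Since $C_j$ is lower semicontinuous, $\bar C_j$ is continuous and $\{\bar C_j<C_j\}$ is a disjoint union of open intervals. On each of them $\bar C_j$ is affine, and it agrees with $C_j$ at the endpoints. Draw a uniform coin $\eta_j\in(0,1)$. If the report $z_j$ lies in such an interval $(r,r')$, set $y_j=r+\eta_j(r'-r)$. Otherwise set $y_j=z_j$. Then $y_j$ is a non-decreasing function of $z_j$. Under truthful reports the $y_j$ are independent and uniform.

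For each buyer $i$ we draw an independent sample $\tilde{\mathbf q}^{\,i}$ of the other buyers' quantiles. Her claim on seller $j$ is
\[
s_{ij}(q)=\sup\bigl\{t\in(0,1]:(i,j)\in\OPT\bigl((q,\tilde{\mathbf q}^{\,i}),(t,\mathbf y_{-j})\bigr)\bigr\},\qquad\sup\emptyset=0 .
\]
The claim does not depend on $y_j$. For each seller $j$, we regard $\mathbf y_{-j}$ as fixed and apply the rule of Section~\ref{sec:single} to the claims $(s_{ij})_{i\in B}$. This defines $m_{ij}$, $X_{ij}$, $p_{ij}$ and $\tau_{ij}$. The mechanism is summarized in Algorithm~\ref{alg:main}.

\begin{algorithm}[h]
\DontPrintSemicolon
collect the sellers' reports and compute $\mathbf y$\;
\For{$i=1,\dots,n$}{
draw $\tilde{\mathbf q}^{\,i}$ and $\xi_i$, and collect the report $q_i$\;
\If{\textnormal{some seller $j$ has} $y_j<s_{ij}(0^+)$}{
\If{\textnormal{$j$ is unmatched,} $\xi_i\le p_{ij}(q_i)$ \textnormal{and} $y_j<\tau_{ij}(q_i)$}{
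match $i$ to $j$ and charge $i$ her threshold price\;}}}
pay every matched seller her threshold price\;
\caption{Mechanism $\mathcal M_\alpha$ for Matching Markets}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:claims}
The claims $s_{ij}$ are non-increasing. The edge $(i,j)$ belongs to $\OPT((q,\tilde{\mathbf q}^{\,i}),\mathbf y)$ if $y_j<s_{ij}(q)$ and does not if $y_j>s_{ij}(q)$. For every $j$ and $\mathbf y_{-j}$, the claims on $j$ satisfy~\eqref{eq:mass}. For every $i$, at most one seller has $y_j<s_{ij}(0^+)$.
\end{lemma}

\begin{proof}
Lower the quantile of an agent who is matched in $\OPT$. All matchings that contain her gain the same non-negative amount, and the others are unaffected. So $\OPT$ does not change. This proves the first two statements. For every $t>0$ and fixed $\mathbf y_{-j}$ we obtain
\[
\sum_i\Pr[s_{ij}(q_i)>t]\le\sum_i\Pr\bigl[(i,j)\in\OPT(\mathbf q,(t,\mathbf y_{-j}))\bigr]\le1 ,
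\]
and $t\to0$ gives~\eqref{eq:mass}. If two sellers had $y_j<s_{ij}(0^+)$, then for small $q$ both would be matched to $i$ in $\OPT((q,\tilde{\mathbf q}^{\,i}),\mathbf y)$, which is impossible.
\end{proof}

By Lemma~\ref{lem:defined}, buyer $i$ can request item $j$ only if $y_j<s_{ij}(0^+)$. So she requests at most one item. Conditional on $\mathbf y_{-j}$, item $j$ is therefore allocated exactly as in Section~\ref{sec:single}, and Proposition~\ref{prop:single} applies to it.

\subsection*{The Pricing}

Fix all coins and samples. The seller considered for buyer $i$ does not depend on $q_i$, and neither does that seller's availability. As $p_{ij}$ and $\tau_{ij}$ are non-increasing, buyer $i$ faces a threshold $r_i$. She pays $v_i(r_i)$ if she trades.

Seller $j$ trades if and only if some buyer requests her item, that is, if and only if
\[
y_j<\theta_j:=\max\bigl(\{0\}\cup\{\tau_{ij}(q_i):\xi_i\le p_{ij}(q_i)\}\bigr).
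\]
The quantity $\theta_j$ depends on neither $z_j$ nor $\eta_j$. As $y_j$ is non-decreasing in $z_j$, the seller faces a threshold $r_j$. She receives $c_j(r_j)$ if she trades. Hence $\mathcal M_\alpha$ is an online threshold mechanism.

\subsection*{Properties of Our Mechanism}

\begin{theorem}\label{thm:main}
For every matching market, every arrival order and every $\epsilon>0$, there is an online mechanism that is DSIC, IR and ex-ante SBB and has $\GFT\ge(\gamma-\epsilon)\FB$. With different payments, the same allocation rule is BIC, interim IR and ex-post SBB.
\end{theorem}

We first bound the weighted objective and then choose the weights.

\begin{lemma}\label{lem:weighted}
For every $\alpha\in(0,1)$, the mechanism $\mathcal M_\alpha$ satisfies $\beta\,\GFT+\alpha\,\Pi\ge\FB/K=\beta\gamma\,\FB$.
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_{i\in B}\E[R_i(r_i)]-\sum_{j\in S}\E[C_j(r_j)]$. We compare each term with the agent's contribution to $\OPT(\mathbf q,\mathbf y)$, whose expected gain at the costs $c_j(y_j)$ is $\FB$.

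\emph{Buyers.} By Lemma~\ref{lem:claims}, buyer $i$ with quantile $q$ is matched in $\OPT$ with probability $\sum_j\E[s_{ij}(q)]$. This is non-increasing in $q$, so it equals $\Pr[r^*>q]$ almost everywhere for some random variable $r^*\in[0,1]$. By Proposition~\ref{prop:single}(a), for almost all $q$,
\[
\Pr[r_i>q]=\frac1K\sum_j\E[X_{ij}(q)]=\frac1K\int_0^1u^{-\alpha}\,\Pr[r^*u^\alpha>q]\dd u .
\]
This determines the law of $r_i$ on $(0,1]$. With~\eqref{eq:scale} we get
\[
K\,\E[R_i(r_i)]=\E\int_0^1u^{-\alpha}R_i(r^*u^\alpha)\dd u=\E\int_0^{r^*}v_i=\E\bigl[v_i(q_i)\,\one[i\text{ is matched in }\OPT]\bigr].
\]

\emph{Sellers.} Condition on $\mathbf y_{-j}$. If $\theta_j$ lies in an ironed interval, then $r_j$ is one of its two endpoints, and its mean over $\eta_j$ is $\theta_j$. Otherwise $r_j=\theta_j$. So $\E[C_j(r_j)]=\E[\bar C_j(\theta_j)]=\int_0^1\psi\sigma$, where $\psi=\bar C_j'$ and $\sigma(y)=\Pr[\theta_j>y]$.

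Proposition~\ref{prop:single}(b) gives $K\int_y^1\sigma\le\int_y^1W$ for all $y\in[0,1]$. The function $\psi$ is non-negative and non-decreasing, so it is a non-negative mixture of indicators of intervals $(y,1]$. Using $\bar C_j\le C_j$ and~\eqref{eq:scale}, we obtain
\begin{align*}
K\,\E[C_j(r_j)]\le\int_0^1\psi W&=\sum_i\E\int_0^1\!\!\int_0^1w^{-\alpha}\,\bar C_j\bigl(s_{ij}(r)w^\alpha\bigr)\dd w\dd r\\
&\le\sum_i\E\int_0^1\!\!\int_0^{s_{ij}(r)}c_j(t)\dd t\dd r=\E\bigl[c_j(y_j)\,\one[j\text{ is matched in }\OPT]\bigr].
\end{align*}
Now average over $\mathbf y_{-j}$ and sum over all agents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\FB>0$. The pairs $(\GFT,\Pi)$ of online DSIC and IR mechanisms form a convex set, since we can randomize between mechanisms at the start. Suppose that this set is disjoint from the quadrant $\{\GFT\ge(\gamma-\epsilon)\FB,\ \Pi\ge0\}$. A separating line then gives $\alpha\in[0,1]$ such that all these mechanisms satisfy
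\[
(1-\alpha)\,\GFT+\alpha\,\Pi\le(1-\alpha)(\gamma-\epsilon)\FB .
\]
For $\alpha\in(0,1)$, this contradicts Lemma~\ref{lem:weighted}. For $\alpha=0$, it contradicts the same lemma with a parameter tending to zero, because $\Pi\le n$. For $\alpha=1$, it says that no mechanism makes a profit. But $\FB>0$ implies that there are an edge $(i,j)$ and prices $p>p'$ with $\Pr[v_i\ge p]\,\Pr[c_j\le p']>0$, and posting these prices makes a profit.

So some online DSIC and IR mechanism has $\GFT\ge(\gamma-\epsilon)\FB$ and $\Pi\ge0$. Paying the constant $\Pi$ to any one agent makes it ex-ante SBB.

The last statement follows by a standard transformation~\cite{BN,BCWZ}. Let $P_a$ be the expected net payment of agent $a$ in this mechanism, conditional on her own report, and let $N=|B\cup S|$. Charge her
\[
P_a-\frac1{N-1}\sum_{b\ne a}\bigl(P_b-\E[P_b]\bigr)
\]
instead. By independence, interim payments do not change. The new payments always sum to $\sum_a\E[P_a]=0$.
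\end{proof}

\subsection*{Upper Bound on the Approximation Guarantee}

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ there is a market with one seller and two buyers in which every online mechanism that is BIC, interim IR and ex-ante WBB has $\GFT\le(\gamma+\epsilon)\FB$.
\end{theorem}

\begin{proof}
Take the instance of Section~\ref{sec:example} with $\delta<1/2$. Thus $v_1=\delta$, while $v_2$ and $1-c$ are independent with distribution~\eqref{eq:hard}. Then
\[
\FB=\int_0^1\Pr[\max\{v_1,v_2\}>t]\,\Pr[c<t]\dd t\ge\delta^2+\delta^2\int_\delta^{1-\delta}\bigl(t(1-t)\bigr)^{-\alpha}\dd t .
\]

Fix a mechanism. Let $I_1$ and $I_2$ indicate a sale to buyer 1 and buyer 2, and let $U_1,U_2,U_S$ be the agents' expected utilities. Let $x(t)=\E[I_2\mid v_2=t]$. By BIC, interim IR and the envelope formula~\cite{Myerson},
\[
U_2\ge\int_{\delta^{1/\alpha}}^1x(t)\,\Pr[v_2>t]\dd t .
\]
On $(\delta^{1/\alpha},1)$, the density of $v_2$ is $\alpha\Pr[v_2>t]/t$. Hence $\alpha U_2\ge\E[v_2I_2\one[v_2<1]]$, that is,
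\[
\E[v_2I_2]-\alpha U_2\le\E\bigl[I_2\one[v_2=1]\bigr].
\]
The seller acts like a buyer who values a sale at $1-c$ and pays one minus what she receives. The same argument gives $\E[(1-c)(I_1+I_2)]-\alpha U_S\le\E[(I_1+I_2)\one[c=0]]$. Moreover, $U_1\ge0$ and $U_1+U_2+U_S=\GFT-\Pi\le\GFT$. Therefore
\[
\beta\,\GFT\le\GFT-\alpha(U_2+U_S)\le\E\bigl[\delta I_1+I_2\one[v_2=1]-(I_1+I_2)\one[c>0]\bigr].
\]
When $c>0$, the expression in the last expectation is at most zero. When $c=0$, it is at most $\delta I_1+(1-I_1)\one[v_2=1]$. As the mechanism is online, $(c,I_1)$ is independent of $v_2$, so this has conditional mean $\delta$. Since $\Pr[c=0]=\delta$, we get $\GFT\le\delta^2/\beta$.

As $\delta\to0$, the resulting bound on $\GFT/\FB$ tends to $1/(\beta(1+\Bet(\beta)))$. Choosing $\beta$ according to~\eqref{eq:gamma} completes the proof.
\end{proof}

\section{Matroid and Combinatorial Double Auctions, and Unknown Orders}\label{sec:ext}

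Call seller $j$ \emph{regular} if $r\mapsto r\,c_j(r)$ is convex, that is, if her virtual cost is non-decreasing.

\begin{theorem}\label{thm:ext}
Theorem~\ref{thm:main} also holds in the following settings.
\begin{enumerate}
\item[(a)] Double auctions with identical items in which the trading sellers must form an independent set of a matroid.
\item[(b)] Combinatorial double auctions in which sellers hold any number of distinct items and all agents are additive. The values of one agent for different items may be correlated.
\item[(c)] Matching markets with regular sellers in which the arrival order is fixed in advance but unknown to the mechanism.
\end{enumerate}
In (a) and (b), the constant $\gamma$ is optimal.
\end{theorem}

\begin{proof}
(a) Let $\OPT$ range over feasible matchings. Number the sellers, and break ties first by the sum of the indices of the matched sellers, preferring smaller sums. All arguments of Section~\ref{sec:matching} remain valid, and we only have to check that the output is feasible.

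Order the sellers lexicographically by $(c_j(y_j),j)$ and let $T$ be the greedy basis. Suppose that the set $I$ of sellers in $\OPT(\mathbf q,\mathbf y)$ contains some $j\notin T$. Then $j$ is spanned by the earlier elements of $T$ but not by $I\setminus\{j\}$. So one of these earlier elements can replace $j$. This either lowers the cost, or keeps it and lowers the sum of indices, a contradiction. Hence $I\subseteq T$ for every $\mathbf q$. By Lemma~\ref{lem:claims}, only items in $T$ are ever requested.

(b) Run a separate mechanism for each item, using only the reports for that item. Utilities, profits, gains and the first best are all sums over items. The guarantee for one item needs independence only across agents.

(c) No ironing is needed, and the rule for buyer $i$ depends on the order only through the buyers before her. So $\mathcal M_\alpha$ can be run without knowing the order. The law of each buyer's threshold, computed in Lemma~\ref{lem:weighted}, does not depend on the order. For a seller, $\int_0^rc_j$ and $r\,c_j(r)$ are both convex. The comparison with $W$ in Lemma~\ref{lem:weighted} therefore bounds her expected cost and her expected payment separately, and $W$ does not depend on the order.

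We obtain numbers $G_\alpha$ and $\Pi_\alpha$ with $\beta G_\alpha+\alpha\Pi_\alpha=\beta\gamma\FB$ such that $\GFT\ge G_\alpha$ and $\Pi\ge\Pi_\alpha$ in every order. The profitable posted prices on one edge are also unaffected by the order. Apply the separation argument of Theorem~\ref{thm:main} to the convex hull of these pairs. It gives one lottery that has $\GFT\ge(\gamma-\epsilon)\FB$ and $\Pi\ge0$ in every order. The payments that balance the budget are computed at the end, when the order is known.

Finally, the instance of Theorem~\ref{thm:upper} is a special case of (a) and (b).
\end{proof}

The map $t\mapsto1-t$ on values, costs and prices exchanges buyers and sellers. So (a) also covers double auctions with a matroid on the buyers, provided that it is the sellers who arrive online.

\section{Conclusion and Open Problems}\label{sec:conclusion}

For gains from trade, online arrival and private costs together are strictly more costly than either alone. The additional loss is small: the optimal ratio falls from $1/2$ to $0.4752\ldots$

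Our proof uses that each buyer has a single candidate seller for all of her values, and that buyers compete only for items. It therefore does not cover unit-demand buyers with different values for different items, or a general matroid constraint on the arriving side. Is $\gamma$ still the right constant there?

The welfare mechanisms of~\cite{BK} also withstand an adversary who adapts the order to past reports, while our water-filling relies on an order that is fixed in advance. We do not know whether an adaptive order lowers the ratio. We have also made no attempt to bound the running time or the number of samples needed. Finally, it would be interesting to find the optimal ratio when the order is random or chosen by the mechanism.

\begin{thebibliography}{99}
\small
\bibitem{Alaei} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 2014.
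\bibitem{BRTW} M.~Babaioff, A.~Rubinstein, X.~Tan and K.~Wang. Approximating gains-from-trade in matching markets. 2026.
\bibitem{BLWZ} X.~Bei, B.~Li, W.~Wu and S.~Zhou. Second-best gains from trade in matching markets. arXiv:2609.18724, 2026.
\bibitem{BWZ} X.~Bei, W.~Wu and S.~Zhou. The power of simple mechanisms: A tight $e$-approximation for gains from trade in matching markets. arXiv:2609.37997, 2026.
\bibitem{BCWWX} D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu and R.~Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.
\bibitem{BD} L.~Blumrosen and S.~Dobzinski. (Almost) efficient mechanisms for bilateral trading. \emph{Games and Economic Behavior}, 2021.
\bibitem{BM} L.~Blumrosen and Y.~Mizrahi. Approximating gains-from-trade in bilateral trading. In \emph{WINE}, 2016.
\bibitem{BN} T.~B\"orgers and P.~Norman. A note on budget balance under interim participation constraints: The case of independent types. \emph{Economic Theory}, 2009.
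\bibitem{BK} A.~Braun and T.~Kesselheim. Truthful mechanisms for two-sided markets via prophet inequalities. In \emph{EC}, 2021. arXiv:2105.15032.
\bibitem{BCWZ} J.~Brustle, Y.~Cai, F.~Wu and M.~Zhao. Approximating gains from trade in two-sided markets via simple mechanisms. In \emph{EC}, 2017.
\bibitem{CHWY} X.~Chen, X.~Hu, C.~Wang and Q.~Ye. Optimal prophet inequalities for gain from trade. arXiv:2609.30742, 2026.
\bibitem{CKLT} R.~Colini-Baldeschi, B.~de~Keijzer, S.~Leonardi and S.~Turchetta. Approximately efficient double auctions with strong budget balance. In \emph{SODA}, 2016.
\bibitem{CGKLRT} R.~Colini-Baldeschi, P.~Goldberg, B.~de~Keijzer, S.~Leonardi, T.~Roughgarden and S.~Turchetta. Approximately efficient two-sided combinatorial auctions. \emph{ACM Transactions on Economics and Computation}, 2020.
\bibitem{DMSW} Y.~Deng, J.~Mao, B.~Sivan and K.~Wang. Approximately efficient bilateral trade. In \emph{STOC}, 2022.
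\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin and Z.~G.~Tang. Online stochastic max-weight matching: Prophet inequality for vertex and edge arrival models. In \emph{EC}, 2020.
\bibitem{FGL} Michal Feldman, N.~Gravin and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.
\bibitem{FG} Moran Feldman and R.~Gonen. Online truthful mechanisms for multi-sided markets. arXiv:1604.04859, 2016.
\bibitem{GKL} Y.~Giannakopoulos, E.~Koutsoupias and P.~Lazos. Online market intermediation. arXiv:1703.09279, 2017.
\bibitem{KL} E.~Koutsoupias and P.~Lazos. Online trading as a secretary problem. arXiv:1812.11149, 2018.
\bibitem{KS} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, 1978.
\bibitem{LQRW} Z.~Liu, Y.~Qin, Z.~Ren and Z.~Wang. Second-best bilateral trade is $1/2$ efficient. arXiv:2606.03849, 2026.
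\bibitem{LQW} Z.~Liu, Y.~Qin and Z.~Wang. From bilateral trade to matching markets: Sharp gains from trade. arXiv:2609.30702, 2026.
\bibitem{Myerson} R.~B.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
\bibitem{MS} R.~B.~Myerson and M.~A.~Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 1983.
\end{thebibliography}

\appendix

\section{Appendix: Water-Filling Shifts Sales to Cheaper Types}\label{app:major}

We prove the inequality in Proposition~\ref{prop:single}(b). For $h\in(0,1]$ and $A\in[0,1)$, define
\[
g(h)=\min\{h^\beta,\lambda h\},\qquad
\varphi(A)=\frac{\beta}{(1-A)^\beta}\int_A^1\bigl(t(1-t)\bigr)^{-\alpha}\dd t,\qquad
\Phi(A)=\int_0^A\frac{\varphi(t)}{1-t}\dd t .
\]
We need two lemmas. The first one is proved in Appendix~\ref{app:analytic}.

\begin{lemma}\label{lem:analytic}
The function $\varphi$ is non-increasing. For $0\le A\le1/\kappa$ we have
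\[
g(1-A)\bigl(1-\Phi(A)\bigr)\ge1-\kappa A .
\]
\end{lemma}

\begin{lemma}\label{lem:point}
For all $s\ge0$, $h\in(0,1]$ and $x\in[0,1]$,
\[
\int_0^1\min\{s,w^{-\alpha}\}\dd w-h\int_0^{1-x}\min\{s,\lambda w^{-\alpha}\}\dd w\le\frac{1-g(h)(1-x)^\beta}{\beta}.
\]
\end{lemma}

\begin{proof}
Restricting the integral to $[0,h(1-x)]$ and rescaling gives
\[
\frac1\beta-\int_0^1\min\{s,w^{-\alpha}\}\dd w=\int_0^1(w^{-\alpha}-s)^+\dd w\ge h\int_0^{1-x}\bigl((hw)^{-\alpha}-s\bigr)^+\dd w .
\]
Add $h\int_0^{1-x}\min\{s,\lambda w^{-\alpha}\}\dd w$ to both sides and use $(a-s)^++\min\{s,b\}\ge\min\{a,b\}$. The right-hand side becomes at least $h\min\{h^{-\alpha},\lambda\}\int_0^{1-x}w^{-\alpha}\dd w=g(h)(1-x)^\beta/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}(b)]
Fix $y\in(0,1]$ and abbreviate $H_i=H_i(y)$. We have to show $Z\ge T$, where
\[
Z=K\int_0^y\sigma=Ky-H_{n+1},\qquad
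T=\int_0^yW=\sum_i\E\int_0^{m_i}\!\!\int_0^1\min\{s_i(r),yw^{-\alpha}\}\dd w\dd r .
\]

\textbf{One buyer.} By the definition of a request and by~\eqref{eq:fill},
\[
H_i-H_{i+1}=\E\int_0^1p_i(q)\,H_i\bigl(\min\{\tau_i(q),y\}\bigr)\dd q=\E\int_0^1\min\{X_i(q),\ p_i(q)H_i\}\dd q .
\]
Lemma~\ref{lem:defined} gives $H_i\ge f_iy$, so $p_i(q)H_i\ge\min\{H_i,\lambda y\,\omega_i(q)\}$. The function
\[
Y_i(q)=\int_0^1u^{-\alpha}\min\bigl\{s_i(qu^{-\alpha}),\ \lambda y(1-u)^{-\alpha}\bigr\}\dd u
\]
is non-increasing, and it is at most $\min\{X_i(q),\lambda y\,\omega_i(q)\}$. Let $\mu_i$ be the length of the interval $\{q:Y_i(q)>H_i\}$, and put $\bar\mu_i=\E[\mu_i]\le1$. Then
\begin{equation}\label{eq:rec}
H_i-H_{i+1}\ge\E\int_0^1\min\{Y_i(q),H_i\}\dd q=\bar\mu_iH_i+\E[D_i],\qquad D_i=\int_{\mu_i}^1Y_i(q)\dd q .
\end{equation}
Substituting $q=ru^\alpha$ and then $w=1-u$ gives
\begin{equation}\label{eq:D}
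D_i=\int_0^{m_i}\!\!\int_0^{1-x_i(r)}\min\{s_i(r),\lambda yw^{-\alpha}\}\dd w\dd r,\qquad x_i(r)=\min\{1,(\mu_i/r)^{1/\alpha}\}.
\end{equation}

\textbf{All buyers.} Since $H_{i+1}>0$, inequality~\eqref{eq:rec} implies $\bar\mu_i<1$. Define
\[
A_i=1-\prod_{l\le i}(1-\bar\mu_l),\qquad A=A_n,\qquad h_i=\prod_{l>i}(1-\bar\mu_l)=\frac{1-A}{1-A_i}.
\]
Iterating~\eqref{eq:rec} from $H_1=Ky$ yields $Z\ge KyA+\sum_ih_i\,\E[D_i]$. We insert~\eqref{eq:D} and apply Lemma~\ref{lem:point} with $s=s_i(r)/y$, $h=h_i$ and $x=x_i(r)$. As $\beta K=\kappa$, this gives
\begin{equation}\label{eq:deficit}
\frac\beta y\,(T-Z)\le-\kappa A+\sum_i\E\int_0^{m_i}\Bigl(1-g(h_i)\bigl(1-x_i(r)\bigr)^\beta\Bigr)\dd r .
\end{equation}
By~\eqref{eq:mass}, the sum is at most $1$. So we are done if $\kappa A\ge1$, and we assume $A<1/\kappa$ from now on.

\textbf{Reduction to one variable.} Let $g_0=g(1-A)\le1$. The ratio $g(h)/h^\beta$ is non-decreasing and $h_i\ge1-A$, so $g(h_i)\ge g_0(1-A_i)^{-\beta}$. The integrand in~\eqref{eq:deficit} is therefore at most
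\[
1-g_0+g_0\Bigl(1-\frac{(1-x_i(r))^\beta}{(1-A_i)^\beta}\Bigr)^+
=1-g_0+\frac{g_0\,\beta}{(1-A_i)^\beta}\int_{A_i}^1\one[t<x_i(r)]\,(1-t)^{-\alpha}\dd t .
\]
The set of $r$ with $t<x_i(r)$ has length at most $\mu_it^{-\alpha}$. So the $i$-th term of the sum in~\eqref{eq:deficit} is at most $(1-g_0)\E[m_i]+g_0\,\bar\mu_i\varphi(A_i)$. Since $\varphi$ is non-increasing,
\[
\bar\mu_i\,\varphi(A_i)=\frac{A_i-A_{i-1}}{1-A_{i-1}}\,\varphi(A_i)\le\int_{A_{i-1}}^{A_i}\frac{\varphi(t)}{1-t}\dd t .
\]
Summing over $i$, and using~\eqref{eq:mass} and Lemma~\ref{lem:analytic}, we conclude that
\[
\frac\beta y\,(T-Z)\le1-\kappa A-g_0\bigl(1-\Phi(A)\bigr)\le0 .\qedhere
\]
\end{proof}

\section{Appendix: The One-Dimensional Inequality}\label{app:analytic}

We first verify $2.1<\kappa<\mathrm e$. The lower bound follows from $\Bet(1/4)=\Gamma(1/4)^2/\sqrt\pi>7.41$. For the upper bound, log-convexity of $\Gamma$ gives $\beta\,\Bet(\beta)=2\Gamma(1+\beta)^2/\Gamma(1+2\beta)\le2$. Also, $\beta\,\Bet(\beta)\le2\beta\,2^\alpha\int_0^{1/2}u^{-\alpha}\dd u=4^\alpha$. If $\alpha\ge1/2$, the first bound gives $\beta(1+\Bet(\beta))\le5/2$. If $\alpha\le1/2$, the second bound gives $\beta(1+\Bet(\beta))\le1-\alpha+4^\alpha\le5/2$, by convexity in $\alpha$.

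\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Expanding $t^{-\alpha}$ in powers of $1-t$ and integrating gives
\[
\varphi(A)=1+\sum_{\ell\ge1}d_\ell(1-A)^\ell,\qquad
d_\ell=\frac{\alpha(\alpha+1)\cdots(\alpha+\ell-1)}{\ell!}\cdot\frac{\beta}{\beta+\ell}>0 .
\]
So $\varphi$ is non-increasing. We prove the inequality for each of the two terms in the minimum that defines $g$.

\textbf{The term $h^\beta$.} Let $\Delta(A)=(1-A)^\beta(1-\Phi(A))-(1-\kappa A)$. Differentiating gives
\[
(1-A)\Delta'(A)+\beta\Delta(A)=\Bigl[\kappa-\beta\bigl(1+\Bet(\beta)\bigr)\Bigr]+\beta\int_0^A\bigl(t(1-t)\bigr)^{-\alpha}\dd t-\alpha\kappa A .
\]
The bracket is non-negative by the definition of $\kappa$. The second term is at least $A^\beta$. For $0<A\le1/\kappa$, the bound $\kappa<\mathrm e$ gives
\[
A^\beta\ge\kappa^\alpha A=\kappa^{-\beta}\kappa A\ge\mathrm e^{-\beta}\kappa A\ge\alpha\kappa A .
\]
Hence $(1-A)^{-\beta}\Delta(A)$ is non-decreasing on $[0,1/\kappa]$. As $\Delta(0)=0$, we get $\Delta\ge0$ on this interval.

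\textbf{The term $\lambda h$.} The case $A=0$ is clear, so let $0<A\le1/\kappa<1/2$. Put $b=0.172$. We have
\[
d_1=\frac{\beta(1-\beta)}{1+\beta}\le3-2\sqrt2<b,\qquad
\frac{(\ell+1)d_{\ell+1}}{\ell\,d_\ell}=\frac{\ell^2+\ell+\alpha\beta}{\ell^2+\ell+\ell\beta}\le1 .
\]
So $d_\ell\le b/\ell$, and thus $\varphi(t)\le1+b\ln(1/t)$. For $t\le A$ we have $(1-A)/(1-t)\le1-(A-t)$. It follows that
\begin{align*}
(1-A)\Phi(A)&\le\int_0^A\bigl(1+b\ln(1/t)\bigr)\bigl(1-(A-t)\bigr)\dd t\\
&=A+bA\bigl(1+\ln(1/A)\bigr)-\frac{A^2}2-\frac{bA^2}2\Bigl(\ln(1/A)+\frac32\Bigr).
\end{align*}
Now use $A(1+\ln(1/A))\le\frac14+A\ln4$ and $\ln(1/A)\ge\frac12$. This gives $(1-A)\Phi(A)\le A+Q$, where $Q=0.043+0.239A-0.672A^2$. Maximizing a quadratic shows
\[
Q+\frac A{11}\le0.043+0.33A-0.672A^2<0.084<\frac1{11}.
\]
Since $\lambda>1.1$, we obtain $Q\le(1-A)/11\le(1-1/\lambda)(1-A)$. Therefore
\[
\lambda(1-A)\bigl(1-\Phi(A)\bigr)\ge\lambda(1-2A)-(\lambda-1)(1-A)=1-(\lambda+1)A=1-\kappa A .\qedhere
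\]
\end{proof}

\end{document}
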